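\documentclass[aps,pra,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathcal{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Ergoregion instabilities of giant vortices in Bose--Einstein condensates:\\ the growth rate at large charge}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how the instability rate of a quantized vortex in an infinite two-dimensional Bose--Einstein condensate behaves at large charge $\ell$. Starting from the full Bogoliubov equations, we prove that the largest growth rate over all angular momentum channels is asymptotic to $\gamma_*/\ell$. The constant $\gamma_*>0$ is the largest rate of the ergoregion instability of an explicit acoustic spacetime with no free parameter. This spacetime has exactly $\lceil(\sqrt{3m^2+1}-m-1)/2\rceil$ unstable modes of azimuthal number $m\ge2$, and the rescaled unstable frequencies of the vortex converge to theirs. The limiting rates decrease with $m$ with the exact exponent $\sqrt3\ln(2+\sqrt3)-2$. For all charges and channels, including the strongly dispersive ones, the growth rate is at most $Ce^{-m/8}/\ell$.
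\end{abstract}

\maketitle

\section{Introduction}

The splitting of a multiply quantized vortex is one of the basic instabilities of a superfluid. In trapped Bose--Einstein condensates (BECs) it was predicted from the complex frequencies of the excitation spectrum~\cite{pu} and later observed~\cite{shin}. Numerical studies have since shown that no trap is needed: the vortex is also unstable in a homogeneous condensate, where its excess energy is radiated as sound~\cite{takeuchi,gc}.

Analogue gravity~\cite{barcelo} suggests a mechanism. Long sound waves around a vortex propagate on a rotating spacetime with an ergoregion and no horizon, and such spacetimes are prone to the \emph{ergoregion instability}~\cite{friedman,comins}. Giacomelli and Carusotto~\cite{gc} argued that the vortex instability is a dispersive form of this effect. Their calculations, for charges up to $\ell=10$, also showed two unexpected trends. The instability becomes slower as $\ell$ grows, and it is fastest at azimuthal number $m=2$ rather than $m=\ell$. The link with the gravitational problem rested on qualitative similarities between the spectra, and the law behind the two trends was left open.

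In this work we prove that the link becomes exact at large charge, and we derive that law. The largest growth rate of the vortex is
\begin{equation}\label{eq:main}
\Gamma_\ell=\frac{\gamma_*+o(1)}{\ell}\,\frac{\mu}{\hbar}\qquad(\ell\to\infty),
\end{equation}
where $\mu$ is the chemical potential and $\gamma_*\in(0,\infty)$ is the largest ergoregion instability rate of a hollow classical vortex. There are two obstacles. Hydrodynamics fails in the core and at its edge however large $\ell$ is. Moreover, about $2\ell$ channels may be unstable, and most of them are strongly dispersive. We handle the first with an inequality that keeps the modes from concentrating at the edge, and the second with a bound that is uniform in $\ell$ and $m$. No numerical input is used in the proofs.

The article is organized as follows. Section~\ref{sec:basics} introduces the linearized equations and two estimates on the core. Section~\ref{sec:known} reviews earlier work and states our results precisely. The uniform bound is derived in Sec.~\ref{sec:bound}. The unstable modes of the acoustic spacetime are counted in Sec.~\ref{sec:hollow}, and the limit $\ell\to\infty$ is taken in Sec.~\ref{sec:limit}. Section~\ref{sec:largem} treats large angular momenta, and Sec.~\ref{sec:conclu} concludes.

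\section{Giant vortices and the linearized equations}\label{sec:basics}

We measure frequencies in units of $\mu/\hbar$, lengths in units of $\hbar/\sqrt{2M\mu}$, with $M$ the atomic mass, and the density in units of its value at infinity. The Gross--Pitaevskii equation is then
\begin{equation}
i\partial_t\Psi=-\nabla^2\Psi+(|\Psi|^2-1)\Psi .
\end{equation}
The vortex of charge $\ell\ge1$ is the stationary solution $f(r)e^{i\ell\theta}$. Its profile is unique, increases from $0$ to $1$, vanishes as $r^\ell$ at the origin, and has $1-f^2=O(r^{-2})$ at infinity~\cite{herve}. Perturbations of azimuthal number $m$ and frequency $\omega$ obey the Bogoliubov--de Gennes (BdG) equations
\begin{equation}\label{eq:bdg}
\omega u=H_+u+f^2v,\qquad -\omega v=H_-v+f^2u,\qquad
H_\pm=-\partial_r^2-\frac{\partial_r}{r}+\frac{(\ell\pm m)^2}{r^2}+2f^2-1 .
\end{equation}
The channels $\pm m$ have the same growth rates, so we take $m\ge0$.

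For $\im\omega>0$ the asymptotic dispersion relation $\omega^2=k^2(k^2+2)$ has no real root. Two independent solutions therefore decay exponentially at infinity. Two independent solutions are regular at the origin, and both pairs can be chosen locally analytic in $\omega$. An \emph{unstable frequency} is a zero, with $\im\omega>0$, of the Wronskian determinant of these four solutions (the Evans function~\cite{kollar}). Zeros are always counted with their order. We call $\gamma_{\ell,m}$ the supremum of $\im\omega$ over the unstable frequencies of channel $m$, or zero if there are none, and set $\Gamma_\ell=\sup_m\gamma_{\ell,m}$.

The core has radius close to $\ell$, and the fluid at its edge rotates with angular velocity $2/\ell$. For $m\ge1$ we accordingly define
\begin{equation}
x=\ln\frac r\ell,\qquad s=e^{2x},\qquad y=\frac1s,\qquad \omega=\frac{2m}{\ell}\Omega,\qquad \Omega=\Omega_r+i\Omega_i,\qquad \varepsilon=\frac m\ell .
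\end{equation}
Primes and unmarked integrals refer to $x$. The profile satisfies $f''=\ell^2(1-s+sf^2)f$. With $Dh=f\,(h/f)'$, this gives
\begin{equation}\label{eq:DD}
D^\dagger D=-\partial_x^2+\ell^2(1-s+sf^2).
\end{equation}
Setting $u+v=\varepsilon a$ and $u-v=b$ turns \eqref{eq:bdg} into
\begin{equation}\label{eq:ab}
\A b=2(\Omega s-1)a,\qquad \varepsilon^2\A a+2sf^2a=2(\Omega s-1)b,\qquad \A=1+m^{-2}D^\dagger D .
\end{equation}
Up to constant factors, $\varphi=b/f$ is the phase perturbation and $n=\re(\bar ab)$ is the density of Bogoliubov norm. In terms of $\psi=(\varepsilon a,b)$, the two equations imply
\begin{equation}\label{eq:local}
\bar\psi\cdot\A\psi+2sf^2|a|^2=4(\Omega s-1)\,n .
\end{equation}
The integral of the left-hand side is the positive form
\begin{equation}
\E[\psi]=\int\left(m^{-2}|D\psi|^2+|\psi|^2+2sf^2|a|^2\right).
\end{equation}

If one formally sets $\varepsilon=0$ and replaces $f^2$ by the Thomas--Fermi density $\rho=\max(1-y,0)$, Eqs.~\eqref{eq:ab} reduce to
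\begin{equation}\label{eq:kg}
-m^{-2}(\rho\varphi')'+\rho\varphi=2s(\Omega-y)^2\varphi,\qquad s>1 .
\end{equation}
This is the Klein--Gordon (KG) equation on the acoustic spacetime of a hollow vortex. The flow speed is $2\sqrt y$ and the sound speed is $\sqrt{2\rho}$, so the ergoregion is $1<s<3$. The unstable KG frequencies are the zeros, with $\Omega_i>0$, of the Wronskian of the solution regular at $s=1$ and the solution decaying at infinity.

Two estimates are needed to justify this reduction. Unless stated otherwise, constants $C$ are independent of $\ell$, $m$ and the mode.

\subsection{The density profile}

The first estimate is of a familiar Thomas--Fermi type:
\begin{equation}\label{eq:tf}
|f^2-\rho|\le C_0\,\ell^{-2/3}\quad\text{for all }x .
\end{equation}
Fix $x_0\ge0$ and put $k=\ell^{2/3}$ and $c(x)=\cos k(x-x_0)$ on $|x-x_0|<\pi/2k$. At the minimum $x_1$ of $f/c$ we have $f''/f\ge-k^2$. At the maximum $x_2$ of $fc$ we have $f''/f\le2k^2/c^2$. Since $f''/f=\ell^2s(f^2-1+y)$, it follows that
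\begin{equation}
1-y_1-\ell^{-2/3}y_1\le f(x_1)^2\le f(x_0)^2\le f(x_2)^2c(x_2)^2\le\rho(x_2)+2\ell^{-2/3}y_2 ,
\end{equation}
where $y_{1,2}=y(x_{1,2})=y(x_0)+O(\ell^{-2/3})$. This proves \eqref{eq:tf} for $x\ge0$. For $x<0$ it follows because $f$ is increasing.

\subsection{The edge of the core}

Let $d=2C_0\ell^{-2/3}$, and take $\ell$ so large that $d\le1/2$. By \eqref{eq:tf}, $f^2$ is comparable with $\min(x,1)$ for $x\ge d$. We show that every pair $(a,b)$ with finite $\E$, whether or not it solves \eqref{eq:ab}, satisfies
\begin{align}
\int_{x<\delta}|a||b|&\le C\,\E^{1/2}\left(\delta\int|Db|^2+\frac1\delta\int_\delta^{2\delta}|b|^2\right)^{1/2}\qquad(d\le\delta\le1),\label{eq:edge}\\
\int|a||b|&\le C\sqrt m\;\E .\label{eq:edge2}
\end{align}

The starting point is the inequality
\begin{equation}\label{eq:poincare}
\int_{x<d}|h|^2\le C\int_d^{2d}|h|^2+Cd^2\int|Dh|^2 .
\end{equation}
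Because $f$ increases, $|h(x)|\le|h(\tilde x)|+\int_x^{\tilde x}|Dh|$ for $x<\tilde x$. Averaging over $\tilde x\in[d,2d]$ bounds the contribution of $[-d,d]$ to \eqref{eq:poincare}. For the rest, let $\zeta$ fall linearly from $1$ at $x=-d$ to $0$ at $x=0$ and be constant elsewhere. By \eqref{eq:DD},
\[
\ell^2(1-e^{-2d})\int_{x<-d}|h|^2\le\int|D(\zeta h)|^2\le2\int|Dh|^2+\frac2{d^2}\int_{-d}^0|h|^2 .
\]
Since $\ell^2d^3$ is a constant, \eqref{eq:poincare} follows.

We apply it first to $a$. As $\int|Da|^2\le\ell^2\E$ and $\int sf^2|a|^2\le\E$, we get
\begin{equation}\label{eq:aweight}
\int_{x<1}\max(x,d)\,|a|^2\le C\E .
\end{equation}
For $b=f\varphi$ and $x,\tilde x\in[d,2]$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:log}
|\varphi(x)|^2\le2|\varphi(\tilde x)|^2+C\,|\ln(\tilde x/x)|\int|Db|^2 .
\end{equation}
Average this over $\tilde x\in[\delta,2\delta]$, integrate over $x\in[d,2\delta]$, and use \eqref{eq:poincare} for $x<d$. The result is that $\int_{x<\delta}|b|^2/\max(x,d)$ is at most $C$ times the bracket in \eqref{eq:edge}. Together with \eqref{eq:aweight}, this proves \eqref{eq:edge}.

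If $d\le1/m$, we obtain \eqref{eq:edge2} by taking $\delta=1/m$ and using $sf^2\ge1/(Cm)$ for $x>\delta$. If $d>1/m$, it follows from $\int|a|^2\le C\E/d$ and $\int|b|^2\le\E$.

\section{Highly charged vortices: what is known}\label{sec:known}

The rigorous results that we know of for $\ell\ge2$ concern the energy. Multiply charged vortices are energetically unstable~\cite{os}. The number of negative directions was recently found for $\ell=2,3$~\cite{delpino} and, with computer assistance, for $4\le\ell\le8$~\cite{rens}. For every $\ell$, the second variation of the energy is nonnegative in the channels $m=0$, $m=1$ and $m\ge2\ell-1$ (see Sec.~3 of~\cite{delpino}). An unstable mode has zero energy. In these channels it would therefore lie in the kernel of the second variation and have $\omega=0$. Instability thus requires
\begin{equation}\label{eq:window}
2\le m\le2\ell-2 ,
\end{equation}
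which is the range found numerically in~\cite{gc}.

Growth rates have been computed numerically in infinite~\cite{takeuchi,gc} and trapped~\cite{kuopanportti} condensates. The closest analytical work is that of Patrick \emph{et al.}~\cite{patrick}. They used a WKB approximation on the numerical profile to describe the unstable modes as negative-norm bound states that tunnel into outgoing sound. This picture guides our estimates, but the approximation has no small parameter in the low-$m$ channels that dominate the instability.

On the hydrodynamic side, ergoregion instabilities have been studied for vortices with a boundary condition imposed at a chosen inner radius, with uniform~\cite{occ1}, polytropic~\cite{occ2} and Thomas--Fermi~\cite{ogc} densities. The static modes of the polytropic vortex have been treated analytically~\cite{occ2,hod}, and related radiative instabilities occur in shallow water~\cite{ford}. Equation~\eqref{eq:kg}, with regularity at the edge, was used in~\cite{cuomo} as an effective theory of trapped giant vortices. These works do not establish convergence of the BdG spectrum to the hydrodynamic one, nor do they control the dispersive channels.

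To state what we add, define
\begin{equation}
\nu_m=\frac{\sqrt{3m^2+1}-m-1}{2},\qquad N_m=\lceil\nu_m\rceil,\qquad
\sigma=\int_1^{3/2}\sqrt{3-2X}\,\frac{dX}{X}=\sqrt3\ln(2+\sqrt3)-2\simeq0.281 .
\end{equation}
The following four statements are proved in the next sections.
\begin{enumerate}
\item[(A)] For every $\alpha<\sigma/2$, for instance $\alpha=1/8$, there is a constant $C_\alpha$ such that
\begin{equation}\label{eq:A}
\gamma_{\ell,m}\le C_\alpha\,e^{-\alpha m}/\ell\qquad\text{for all $\ell$ and $m$.}
\end{equation}
Every unstable frequency also satisfies $0<\re\omega<(2m/\ell)\,e^{6/m}$.
\item[(B)] For each $m\ge2$ the KG equation \eqref{eq:kg} has exactly $N_m\ge1$ unstable frequencies $\Omega_{m,j}$. For fixed $m$ and large $\ell$, the BdG problem has $N_m$ unstable frequencies
\begin{equation}\label{eq:B}
\omega_j=\frac{2m}{\ell}\,[\Omega_{m,j}+o(1)] .
\end{equation}
It has no others, except possibly when $\nu_m$ is an integer ($m=4,15,56,\dots$), in which case any others have $\ell\omega\to0$.
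\item[(C)] Let $\bar\gamma_m=2m\max_j\im\Omega_{m,j}$. Then $\gamma_*=\max_{m\ge2}\bar\gamma_m$ is finite and positive, and $\ell\,\Gamma_\ell\to\gamma_*$. For all large $\ell$, the fastest channel is one of the finitely many $m$ with $\bar\gamma_m=\gamma_*$.
\item[(D)] As $m\to\infty$, $\bar\gamma_m=\exp[-\sigma m+o(m)]$. In particular, \eqref{eq:A} is false for $\alpha>\sigma$.
\end{enumerate}

\section{A bound for all charges and channels}\label{sec:bound}

\subsection{A weighted identity}

Our method adapts the weighted identities that Howard introduced for shear flows~\cite{howard,gallay} and combines them with exponential weights of Agmon type~\cite{agmon}.

Consider an unstable mode. It satisfies \eqref{eq:window}, and $a\not\equiv0$ by the second of Eqs.~\eqref{eq:ab}. Let $g>0$ and $\chi$ be real, locally Lipschitz weights of at most power growth in $r$. At the origin we require $\chi$ to be bounded and $g=O(r)$. If $m\ne\ell$, the mode vanishes there and a bounded $g$ is enough. No boundary terms then arise.

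With the radial flux $J=\im(\bar\psi\cdot\psi')$, the imaginary part of \eqref{eq:local} reads $J'=-4m^2\Omega_isn$. The real part, multiplied by $g^2$ and integrated, gives
\[
\E[g\psi]-m^{-2}\int g'^2|\psi|^2=4\int g^2(\Omega_rs-1)\,n .
\]
Integrating the first relation against $\chi$ and adding it to the second, we find
\begin{equation}\label{eq:master}
\E[g\psi]-\int g^2\left(\kappa^2|\psi|^2+4Un\right)=\frac{1}{m^2\Omega_i}\int\chi'J,\qquad
\kappa=\frac{g'}{mg},\quad U=\Omega_rs-1-\frac{s\chi}{g^2}.
\end{equation}
Since $g^2|J|\le|g\psi||D(g\psi)|$, we have $\int g^2|J|\le\frac m2\E[g\psi]$. Hence, whenever the left-hand side of \eqref{eq:master} is at least $\eta\,\E[g\psi]$ with $\eta>0$,
\begin{equation}\label{eq:criterion}
\ell\,\im\omega=2m\Omega_i\le\frac1\eta\,\sup_x\frac{|\chi'|}{g^2}.
\end{equation}

\subsection{The superradiant range of frequencies}

Suppose first that $\Omega_r\le0$. The choice $\chi=-1$, $g^{-2}=y-\Omega_r$ gives $U=0$ and $|\kappa|\le1/m$. The left-hand side of \eqref{eq:master} is then positive while the right-hand side vanishes. Therefore $\Omega_r>0$.

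Suppose next that $\Omega_r\ge e^{6/m}$. Put $Y=e^{\sqrt2\pi/m}$, so that $\Omega_r\ge Y(1+\sqrt2/m)$, and choose $\chi=1$, $g^{-2}=\Omega_r-\min(y,Y)$. For $y<Y$ we have $U=0$ and $\kappa^2\le1/2$. For $y>Y$ we have $\kappa=0$ and $|U|=1-Ys$.

Let the angle $\beta$ grow linearly in $x$ from $0$ at $y=Y$ to $\pi/2$ at $y=1$, and be constant elsewhere. In the transition region $\beta'^2=m^2/2$. The standard localization identity $|Dh|^2=|D(h\cos\beta)|^2+|D(h\sin\beta)|^2-\beta'^2|h|^2$ and Eq.~\eqref{eq:DD} give
\begin{equation}
m^{-2}\int|Dh|^2\ge\varepsilon^{-2}\int_{y>Y}(1-s)|h|^2-\frac12\int_{1<y<Y}|h|^2 .
\end{equation}
We insert this in \eqref{eq:master} with $h=g\psi$. For $y<Y$ the resulting coefficient of $|\psi|^2$ is nonnegative. For $y>Y$ we use $|\psi|^2\ge2\varepsilon|n|$ to get
\[
[1+\varepsilon^{-2}(1-s)]\,|\psi|^2\ge4\sqrt{1-s}\,|n|\ge4|U||n| .
\]
The left-hand side of \eqref{eq:master} is thus at least $2\int sf^2g^2|a|^2>0$, again a contradiction. For $m=\ell$ one first multiplies $g$ by a cutoff rising linearly from $0$ at $x=-2T$ to $1$ at $x=-T$. The extra terms are $O(1/T)$, and the same contradiction follows as $T\to\infty$. This proves $0<\Omega_r<e^{6/m}$.

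Finally, choose $g^{-2}=\Omega_r+y$ and $\chi=(\Omega_r-y)/(\Omega_r+y)$. Then $U=0$, $\kappa^2\le1/4$ and $|\chi'|/g^2\le4\Omega_r$. Equation~\eqref{eq:criterion} with $\eta=3/4$ yields
\begin{equation}\label{eq:crude}
\ell\,\im\omega\le\tfrac{16}{3}\,e^{6/m}.
\end{equation}
This proves \eqref{eq:A} on any bounded range of $m$.

\subsection{Suppression of the high channels}\label{sec:high}

Now let $m$ be large. By \eqref{eq:window}, $\ell>m/2$ is large too. We use the variable $X=\Omega_rs$, which equals $1$ where the mode corotates with the fluid. From \eqref{eq:tf} and $\Omega_r<e^{6/m}$,
\begin{equation}\label{eq:sf}
sf^2\ge s(1-C_0\ell^{-2/3})-1\ge X-1-Cm^{-2/3}\qquad(1\le X\le3/2).
\end{equation}
Fix $0<\eta\le1/4$ and define
\[
X_2=\tfrac32-\eta,\qquad G_0=\frac m2-1,\qquad G_2=\frac{X_2}{X_2-1},\qquad
\Sigma(X_a,X_b)=\int_{X_a}^{X_b}\sqrt{3-2\eta-2X}\,\frac{dX}{X}.
\]
We take the weight
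\begin{equation}\label{eq:weight}
g^2=\begin{cases}
X/(1-X), & X\le1-2/m,\\
G_0, & 1-2/m\le X\le1,\\
\min\{G_0e^{m\Sigma(1,X)},\,G_2e^{m\Sigma(X,X_2)}\}, & 1\le X\le X_2,\\
X/(X-1), & X\ge X_2,
\end{cases}
\end{equation}
which is continuous for large $m$. Let $\sigma_\eta=\Sigma(1,X_2)$, and define $X_1$ by $\Sigma(1,X_1)=\sigma_\eta/2$. We let $\chi$ rise linearly from $-\Omega_r$ to $\Omega_r$ over an $x$-interval of length $1/m$ centered at $X_1$, and keep it constant elsewhere. Then
\begin{equation}\label{eq:sup}
\sup|\chi'|/g^2\le Cm\,e^{-m\sigma_\eta/2}.
\end{equation}

It remains to check the hypothesis of \eqref{eq:criterion}. In the first and last regions of \eqref{eq:weight}, $U=0$ and $|\kappa|=1/(m|X-1|)\le1/2$. In the second, $\kappa=0$ and $|U|\le C/m$.

In the third region, $\kappa^2=3-2\eta-2X$ and $|U|\le X-1+C/m$. The last bound is immediate where $g^2\ge G_0$. Where $g^2<G_0$, we have $X_2-X=o(1)$, $\chi=\Omega_r$ and $g^2\ge G_2$, so that $X-X_2\le U\le X-1$.

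In view of \eqref{eq:sf}, we can therefore write $U=U_1+U_2$. Here $|U_2|\le Cm^{-2/3}$ everywhere, while $U_1$ vanishes outside the third region and obeys $|U_1|\le\min(X-1,sf^2)$ inside it. There,
\begin{equation}\label{eq:discr}
2U_1^2\le(1-\eta)(1-\eta-\kappa^2)\,sf^2,
\end{equation}
because $2(X-1)=1-2\eta-\kappa^2$. Consequently, at every point,
\[
\kappa^2|\psi|^2+4|U_1||a||b|\le(1-\eta)\left(|\psi|^2+2sf^2|a|^2\right).
\]
By \eqref{eq:edge2} applied to $g\psi$, the term containing $U_2$ is at most $Cm^{-1/6}\E[g\psi]$. The left-hand side of \eqref{eq:master} thus exceeds $\frac\eta2\E[g\psi]$ for large $m$.

Equations \eqref{eq:criterion} and \eqref{eq:sup} now give $\ell\,\im\omega\le C\eta^{-1}m\,e^{-m\sigma_\eta/2}$. Since $\sigma_\eta\to\sigma$ as $\eta\to0$, statement (A) is proved.

Modes of low frequency see a wider barrier, a fact we shall need in Sec.~\ref{sec:largem}. If $\Omega_r\le1/100$, then $sf^2\ge48$ for $X\ge1$. We can repeat the construction with $\eta=1/4$, $X_2=4$, and the square root in $\Sigma$ replaced by $1/2$. Now $|U_1|\le3$ is enough for \eqref{eq:discr}, and we obtain
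\begin{equation}\label{eq:low}
2m\Omega_i\le Cm\,2^{-m/2}\qquad(\Omega_r\le1/100).
\end{equation}

For the same profile $f$, the proof of (A) also applies if the perturbation is required to vanish at any finite radius, since no boundary terms appear. It applies as well to a straight vortex line in three dimensions, where an axial wavenumber only adds a nonnegative potential to $\A$. Neither such a wall nor axial modulation can therefore give a growth rate above \eqref{eq:A}.

\section{A hollow vortex in an infinite fluid}\label{sec:hollow}

We now count the unstable frequencies of \eqref{eq:kg}. In this section and the next, $m\ge2$ is fixed and constants may depend on it. Integrals in this section run over $x>0$.

Let $\Hs$ be the space of functions with
\begin{equation}
\|\varphi\|^2=\int\rho\left(m^{-2}|\varphi'|^2+|\varphi|^2\right)<\infty .
\end{equation}
As in \eqref{eq:log}, $|\varphi|^2\le C\|\varphi\|^2(1+|\ln x|)$ for $x\le1$. Hence $\Hs$ embeds continuously in $L^2(dx)$ and compactly in $L^2(y\,dx)$.

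We use a homotopy argument, as is done for incompressible vortices in~\cite{gallay}. Consider the family
\begin{equation}\label{eq:family}
-m^{-2}(\rho\varphi')'+\rho\varphi=2\left(\Omega^2s-2\tau\Omega+\lambda y\right)\varphi ,
\end{equation}
which coincides with \eqref{eq:kg} at $\tau=\lambda=1$. At $s=1$ one solution is regular and the other is logarithmic, and only the regular one has locally finite norm. For $\Omega\ne0$ the solutions behave at infinity as $s^{-1/4}\exp(\pm im\Omega\sqrt{2s})$. Thus, for $\Omega_i>0$, the nonzero solutions in $\Hs$ are exactly the unstable modes. For real $\Omega\ne0$ there are none, because $\int|\varphi'|^2$ diverges.

\subsection{Static modes}

At $\Omega=0$, Eq.~\eqref{eq:family} becomes
\[
\partial_y[y(1-y)\partial_y\varphi]+\tfrac14m^2(1+2\lambda-1/y)\varphi=0 .
\]
Its eigenfunctions and eigenvalues are given in terms of Jacobi polynomials by
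\begin{equation}
Z_j=y^{m/2}P_j^{(0,m)}(2y-1),\qquad 1+2\lambda_j=\frac{(2j+m)(2j+m+2)}{m^2},\qquad j=0,1,\dots
\end{equation}
The list is complete because the $Z_j$ form a basis of $L^2(y\,dx)$.

The condition $\lambda_j<1$ is equivalent to $j<\nu_m$, so it holds for exactly $N_m$ values of $j$. One has $\lambda_j=1$ for some $j$ exactly when $\nu_m$ is an integer, which requires $m\ge4$. Choose $\lambda_*\in(0,1)$ such that no $\lambda_j$ lies in $[\lambda_*,1)$.

At $\tau=0$ and $\lambda=\lambda_*$, Eq.~\eqref{eq:family} is a self-adjoint Sturm--Liouville problem in $L^2(s\,dx)$ with eigenvalue $2\Omega^2$. Its form $\|\varphi\|^2-2\lambda_*\int y|\varphi|^2$ has exactly $N_m$ negative directions, since the $Z_j$ belong to $L^2(s\,dx)$. It therefore has $N_m$ simple negative eigenvalues, that is, $N_m$ unstable frequencies.

\subsection{Turning on the rotation}

We first raise $\tau$ from $0$ to $1$, and then raise $\lambda$ from $\lambda_*$ to $1$. The Wronskian is analytic in $\Omega$ and continuous in the parameters. Its number of zeros is thus constant, provided that they stay in a compact subset of the half plane $\Omega_i>0$.

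Normalize an unstable mode by $\int y|\varphi|^2=1$, multiply \eqref{eq:family} by $\bar\varphi$, and integrate. The imaginary and real parts give
\begin{equation}\label{eq:apriori}
\Omega_r\int s|\varphi|^2=\tau\int|\varphi|^2,\qquad \|\varphi\|^2+2|\Omega|^2\int s|\varphi|^2=2\lambda .
\end{equation}
Hence $\Omega_r\ge0$, $|\Omega|<1$ and $\|\varphi\|^2\le2$.

Suppose that $\Omega_i\to0$ along a sequence of modes on our path. A subsequence converges weakly in $\Hs$ and strongly in $L^2(y\,dx)$ to a nonzero solution with real frequency. That frequency must be zero, so $\lambda$ tends to some $\lambda_j$. This is possible only at the end of the path, with $\tau=1$ and $\lambda_j=1$.

In that case we may take the limit to be a real multiple $Z$ of $Z_j$. Multiplying \eqref{eq:family} by $Z$ and integrating gives
\[
\Omega\left(2\int Z\varphi-\Omega\int sZ\varphi\right)=-(1-\lambda)\int yZ\varphi .
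\]
Since $m\ge4$, we have $sZ\in L^2(dx)$, and the bracket tends to $2\int Z^2>0$. The integral on the right tends to $1$. As $\Omega\ne0$, its argument must tend to $\pi$, which contradicts $\Omega_r\ge0$.

We conclude that the hollow vortex has exactly $N_m$ unstable frequencies, all with $|\Omega|<1$. There is one for $m=2,3,4$, there are two for $m=5,6$, and a third appears at $m=7$.

\section{Large charge limit $\ell\to\infty$}\label{sec:limit}

\subsection{Convergence of the modes}

Fix $x_0>0$ and take $\ell>m$. For $\Omega_i>0$, we call a pair $(a,b)$ a \emph{matched solution} if it is regular at the origin, decays at infinity, and solves \eqref{eq:ab} with a point source $(q/f)\,\delta(x-x_0)$ added to the right-hand side of the first equation. Thus $a$, $a'$ and $b$ are continuous, and $q$ measures the jump of $b'$. Unstable modes are the nonzero matched solutions with $q=0$.

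Integrating \eqref{eq:local} now gives $\E=4\Omega\int sn-4\int n+q\bar\varphi(x_0)$. The imaginary part determines $\int sn$, and therefore
\begin{equation}\label{eq:zeroenergy}
\E\le4\int|a||b|+\left(1+\frac{|\Omega_r|}{\Omega_i}\right)|q|\,|\varphi(x_0)| .
\end{equation}

Consider a sequence of matched solutions with $\ell\to\infty$ and $\Omega_\ell\to\Omega$, normalized by $\E+|q_\ell|^2=1$. Assume either that $\im\Omega>0$ or that all $q_\ell$ vanish. We prove the following compactness property: \emph{along a subsequence, $q_\ell\to q$ and $\varphi_\ell\to\varphi$ locally uniformly in $x>0$, where $\varphi\in\Hs$ is a nonzero solution of \eqref{eq:kg} with the source $q\,\delta(x-x_0)$.}

On compact subsets of $x>0$, the $\varphi_\ell$ are bounded in $H^1$ and the $a_\ell$ are bounded in $L^2$. We can thus extract a locally uniform limit $\varphi$ and a weak limit $a$, and $\|\varphi\|\le1$ by lower semicontinuity.

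Test the second of Eqs.~\eqref{eq:ab} against $f\zeta$, with $\zeta$ smooth and compactly supported in $x>0$. The dispersive term is $\ell^{-2}\int f\zeta'Da_\ell+\varepsilon^2\int f\zeta a_\ell$. It is $O(1/\ell)$, because $\int|Da_\ell|^2\le\ell^2$. In the limit we get $\sqrt\rho\,a=(\Omega-y)\varphi$. The first equation can be written as
\[
-m^{-2}(f^2\varphi_\ell')'+f^2\varphi_\ell=2(\Omega_\ell s-1)fa_\ell+q_\ell\,\delta(x-x_0),
\]
and its weak limit is \eqref{eq:kg} with the stated source.

It remains to exclude $\varphi=0$, which would mean that the mode has escaped into the core or to infinity. In that case the limit equation gives $q=0$. Split $\int|a_\ell||b_\ell|$ at $x=\delta$ and $x=T$. The middle part tends to zero, since $b_\ell\to0$ uniformly there. The outer part is at most $Ce^{-T}$, because $\E$ controls $\int sf^2|a|^2$ and $\int|b|^2$. By \eqref{eq:edge}, the upper limit of the inner part is at most $C\sqrt\delta$. As $\delta$ and $T$ are arbitrary, \eqref{eq:zeroenergy} gives $\E\to0$. This contradicts the normalization and proves the property.

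In particular, regularity at the edge of the hollow vortex is a consequence of the BdG equations, and no boundary condition has to be chosen by hand.

\subsection{Convergence of the frequencies}

By Sec.~\ref{sec:bound}, the unstable values of $\Omega$ are bounded uniformly in $\ell$. By the compactness property with $q_\ell=0$, each of their limit points admits a nonzero KG solution in $\Hs$. According to Sec.~\ref{sec:hollow}, such a point is one of the $\Omega_{m,j}$, or else it is $0$ and $\nu_m$ is an integer.

Conversely, fix one of the $\Omega_{m,j}$. Choose $x_0$ and a closed disc around $\Omega_{m,j}$ in the upper half plane, so that neither the regular nor the decaying KG solution vanishes at $x_0$ for $\Omega$ in the disc. A solution in $\Hs$ of the KG equation with a point source at $x_0$ is then determined by $\varphi(x_0)$. The ratio $w(\Omega)=q/\varphi(x_0)$ equals the KG Wronskian times a nonvanishing analytic factor.

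For large $\ell$ and $\Omega$ in the disc, no nonzero matched BdG solution has $\varphi(x_0)=0$. Otherwise compactness would produce a nonzero KG solution with the same property. The four linear conditions that $a$, $a'$ and $b$ be continuous and that $\varphi(x_0)=1$ therefore fix the four coefficients of the regular and decaying solutions. By Cramer's rule, the resulting source strength $w_\ell(\Omega)$ is the BdG Wronskian determinant times a nonvanishing analytic factor.

Compactness shows that $w_\ell(\Omega_\ell)\to w(\Omega)$ whenever $\Omega_\ell\to\Omega$ in the disc, so $w_\ell\to w$ uniformly. By Hurwitz's theorem, the number of BdG frequencies converging to $\Omega_{m,j}$ equals its multiplicity. This completes the proof of (B).

It follows that $\ell\gamma_{\ell,m}\to\bar\gamma_m>0$ for each $m\ge2$. By (A), both $\ell\gamma_{\ell,m}$ and $\bar\gamma_m$ are at most $Ce^{-m/8}$. Hence
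\begin{equation}
\sup_{m\ge2}\,|\ell\gamma_{\ell,m}-\bar\gamma_m|\to0\qquad(\ell\to\infty),
\end{equation}
which proves (C) and our main result \eqref{eq:main}.

A rough estimate, which plays no part in the proofs, suggests that the limit is already relevant at small charge. For $m=2$, projecting \eqref{eq:kg} on the single function $Z_0=y$ gives $\Omega^2-\Omega+\frac16=0$. The root of negative norm corresponds to $\ell\,\re\omega\approx2-2/\sqrt3\approx0.85$. The frequencies reported in~\cite{gc} give about $0.88$ for $\ell=2$ and $0.8$ for $\ell=4$.

\section{Large angular momenta: the tunneling exponent}\label{sec:largem}

Exponentially small rates at large $m$ are familiar from WKB studies of ergoregions~\cite{comins}. Here the exponent can be found in closed form. With $h=\sqrt{s-1}\,\varphi$, Eq.~\eqref{eq:kg} reads
\begin{equation}
\partial_s^2h=\left[\frac{m^2V}{4s^2}-\frac{1}{4(s-1)^2}\right]h,\qquad V=1-\frac{2(\Omega s-1)^2}{s-1}.
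\end{equation}
For real $\Omega\in(0,1]$ and $X=\Omega s>1$ we have $V\ge3-2X$, with equality at $\Omega=1$.

We use the Liouville--Green theorem with error bounds (\cite{olver}, Chap.~6, Theorem 11.1). Let $\xi=\int\sqrt V\,ds/2s$. If $V\ne0$ along a path on which $\re\xi$ increases to infinity, the solution decaying along that path satisfies
\begin{equation}\label{eq:lg}
h\simeq s^{1/2}V^{-1/4}e^{-m\xi},\qquad \partial_sh/h\simeq-m\sqrt V/2s .
\end{equation}
The relative errors, when small, are of order $1/m$ times the variation of the error-control function. On the paths below, $V$ stays away from zero, and the derivative of that function is $O(|s-1|^{-2})$ near $s=1$ and $O(|s|^{-3/2})$ at infinity. The errors are therefore $O(m^{-1}+|m(s-1)|^{-1})$.

\subsection{The outgoing wave}

Fix $\Omega_0\in(0,1]$ and $s_1=5/(4\Omega_0)$. Take the path $s=s_1e^{(1+i)\vartheta}$, $0\le\vartheta\le\pi/2$, continued along the imaginary axis. At $\Omega=\Omega_0$ we have $V(s_1)\ge1/2$, and on the rest of the path
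\[
\im V=-2\,\im s\left[\Omega_0^2-\frac{(1-\Omega_0)^2}{|s-1|^2}\right]<0 .
\]
Thus $\arg\sqrt V$ lies in $(-\pi/2,0]$ and tends to $-\pi/4$ at infinity. It follows that $\re\xi$ increases strictly, and it continues to do so for $\Omega$ in a complex disc around $\Omega_0$ that does not depend on $m$.

The solution \eqref{eq:lg} is the outgoing wave, proportional to $s^{1/4}\exp(im\Omega\sqrt{2s})$ at infinity, and it decays on the real axis if $\Omega_i>0$. Its logarithmic derivative $\Lambda(\Omega)=\partial_sh/h$ at $s_1$ is analytic and $O(m)$ on the disc. For real $\Omega$, the flux $\im(\bar h\,\partial_sh)$ is constant along the real axis. Comparing its values at $s_1$ and at infinity gives
\begin{equation}\label{eq:imL}
\im\Lambda(\Omega)=\exp\left[-m\int_{s_1}^{s_2}\sqrt V\,\frac{ds}{s}+O(\ln m)\right],
\end{equation}
where $s_2$ is the zero of $V$ beyond $s_1$.

Suppose that, at a complex $\Omega$ close to $\Omega_0$, the outgoing wave is also regular at $s=1$. Multiply \eqref{eq:kg} by $\bar\varphi$, integrate up to $s_1$ and take the imaginary part. With Cauchy's estimate for $d\Lambda/d\Omega$, this gives
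\begin{equation}\label{eq:flux}
m^2\Omega_iI=|h(s_1)|^2\left[\im\Lambda(\Omega_r)+O(m|\Omega_i|)\right],\qquad I=\int_1^{s_1}(y-\Omega_r)|\varphi|^2\,ds .
\end{equation}

\subsection{The surface mode}

Take $\Omega_0=1$, and set $\Omega=1-p/\sqrt m$ and $s=1+z/m$, with $p$ in a bounded complex set. Then $V=3-2s+O(m^{-1/2})+O(1/z)$. The approximation \eqref{eq:lg} thus extends along the real axis from $s_1$ down to a large fixed $z=K$. It shows that $|\varphi|$ decreases exponentially in $z$ on this interval, uniformly in $m$ and $p$.

As $m\to\infty$, Eq.~\eqref{eq:kg} tends to
\begin{equation}\label{eq:laguerre}
4\,\partial_z(z\,\partial_z\varphi)=(z-2p^2)\varphi .
\end{equation}
The regular solution converges to the regular solution of \eqref{eq:laguerre}. The outgoing wave, normalized at $z=K$, converges to its decaying solution. These two limits are proportional exactly when $p^2=1,3,5,\dots$, where they are Laguerre functions.

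By Hurwitz's theorem, the Wronskian has a zero with $p\to1$, for which $\varphi\to e^{-z/2}$ when normalized to $1$ at the edge. For this solution,
\[
I=m^{-3/2}[1+o(1)],\qquad |h(s_1)|^2=\exp\left[-m\int_1^{s_1}\sqrt{3-2s}\,\frac{ds}{s}+o(m)\right].
\]
The error term in \eqref{eq:flux} can therefore be absorbed into the left-hand side. Using \eqref{eq:imL}, we obtain $\Omega_i=\exp[-\sigma m+o(m)]>0$. This zero is thus an unstable frequency, and it gives the lower bound in (D).

\subsection{The other modes}

Consider any sequence of unstable KG frequencies with $m\to\infty$. By (B), the bounds of Sec.~\ref{sec:high} carry over to them, so $\Omega_i$ is exponentially small. Frequencies with $\Omega_r<1/100$ obey \eqref{eq:low}, which suffices because $\frac12\ln2>\sigma$.

For the others we may pass to a subsequence with $\Omega\to\Omega_0\in[1/100,1]$. We have $\Omega_r<1$, and also $m(1-\Omega_r)\to\infty$, since otherwise $p\to0$ along a subsequence and $p=0$ is not an eigenvalue of \eqref{eq:laguerre}.

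Let $s_c=1/\Omega_r$ and write $s=s_ce^{\varsigma/m}$. Since $m(s_c-1)\to\infty$, the approximation \eqref{eq:lg} holds with vanishing error from $s_1$ down to any fixed $\varsigma$. It gives $|\varphi/\varphi(s_c)|^2\to e^{-\varsigma}$ at fixed $\varsigma$, and bounds this ratio by $Ce^{-\varsigma/2}$ on $[s_c,s_1]$. The integrand of $I$ is positive for $s<s_c$, so
\[
\liminf\frac{m^2I}{|\varphi(s_c)|^2}\ge-\int_{-2}^\infty\varsigma\,e^{-\varsigma}\,d\varsigma=e^2 .
\]
Equation \eqref{eq:lg} also gives $|h(s_1)|^2\le C|\varphi(s_c)|^2\exp[-m\int_{s_c}^{s_1}\sqrt V\,ds/s]$, with $V$ evaluated at $\Omega_r$. Inserting both estimates in \eqref{eq:flux}, and using \eqref{eq:imL} and $V\ge3-2X$, we find
\begin{equation}
\Omega_i\le\exp\left[-m\int_{s_c}^{s_2}\sqrt V\,\frac{ds}{s}+O(\ln m)\right]\le e^{-\sigma m+O(\ln m)} .
\end{equation}
This completes the proof of (D).

\section{Conclusions}\label{sec:conclu}

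We have shown that the instability of a highly charged vortex in an infinite condensate is, to leading order, the ergoregion instability of a definite acoustic spacetime. The unstable frequencies converge channel by channel, and the largest growth rate is asymptotic to $\gamma_*/\ell$. This accounts for the slowing down seen in~\cite{gc}: the only time scale left is the rotation period at the edge of the core, which is proportional to $\ell$. The fastest deformation has bounded angular momentum, while the channel $m=\ell$, associated with direct splitting into $\ell$ vortices, has at most an exponentially small rate.

Some questions remain. We have characterized $\gamma_*$ through the single equation \eqref{eq:kg}, but we have not evaluated it, nor proved that it is attained at $m=2$ as the numerics of~\cite{gc} suggest. The compactness argument gives no rate of convergence, and so no explicit charge beyond which the asymptotic law is accurate. The optimal exponent in the uniform bound \eqref{eq:A} is located only between $\sigma/2$ and $\sigma$. Finally, our results concern the linear stage of the decay, and it would be interesting to know whether the nonlinear splitting time follows the same scaling.

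\end{document}
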